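# Selection Rule for the Coexistence of Quantum Regression and Quantum Fluctuation Dissipation Theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that a set of damped resonances of finite density can drive both the thermal fluctuations and the linear response of a quantum observable if and only if it avoids the zeros and poles of the Planck factor and is, in a logarithmic sense, at least as dense as the Matsubara frequencies. Each such set therefore has a sharp threshold temperature below which the regression theorem fails. The criterion is extended to stationary states, where it determines which effective temperatures are possible.

*Introduction.* Equilibrium fluctuations are tied to the linear response in two ways. According to the regression hypothesis of Onsager [1], a spontaneous fluctuation decays through the same modes as a deviation produced by an external force. According to the quantum fluctuation dissipation theorem (QFDT) [2], the spectrum of fluctuations is the dissipative part of the susceptibility multiplied by the Planck factor $\hbar\coth(\hbar\omega/2kT)$. This factor has poles at the Matsubara frequencies $im\Omega$, where $\Omega=2\pi kT/\hbar$, and these generally add decay rates that are absent from the response. For this reason the quantum regression theorem (QRT) of Lax [3] has been held to fail as an exact statement [4,5]. Shiktorov et al. [6,7] argued instead that the Matsubara poles are cancelled by zeros of the dissipation, so that one set of resonances governs both fluctuations and relaxation. They extended the QFDT to stationary states and suggested that the QRT acts as a selection rule on relaxation laws, but they did not determine which resonances it selects.

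The cancellation is not automatic. It fails for the damped oscillator [5], and the bounds on decay rates in Ref. [8] are conditional on its absence. It does occur for holographic correlators. For these, Dodelson et al. [9] related the temperature to the spacing of the resonances. They assumed that the two-sided correlator has no zeros, that the spectrum follows a power law, and that the resonances lie asymptotically on lines. This relation was generalized in Ref. [10], and sum rules for the resonances were derived from the operator product expansion in Ref. [11]. All these are necessary relations within special classes of systems. To our knowledge, no necessary and sufficient condition has been given.

The aim of this letter is to give such a condition, with no assumption on the zeros of the spectrum or on the arrangement of the resonances. We first formulate the QRT in terms of resonances and connect it with the time domain. We then determine the resonance sets that are compatible with the QFDT, and finally treat stationary states. The logarithmic sums that we use come from the theorem of Malliavin and Rubel [12] on entire functions with prescribed zeros, extended to complex zeros by Khabibullin [13]. The construction of a real function from an increasing phase is adapted from Refs. [14,15].

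*The regression theorem in terms of resonances.* Let $\hat x$ be an observable with zero mean and finite nonzero variance in a stationary state, and let

$$J(\omega)=\int_{-\infty}^{\infty}\langle\hat x(\tau)\hat x(0)\rangle e^{i\omega\tau}d\tau\ \ge 0. \tag{1}$$

The spectral density of the symmetrized correlation function $C_{xx}(\tau)$, and the dissipative part of the Fourier transform of the response function $\alpha_x(\tau)$, are

$$S(\omega)=\tfrac12[J(\omega)+J(-\omega)],\qquad \hbar\alpha''(\omega)=\tfrac12[J(\omega)-J(-\omega)]. \tag{2}$$

As in Ref. [6], they are connected by a relating factor $g$:

$$S=g\,\alpha'',\qquad g=\hbar\,\frac{1+p}{1-p},\qquad p(\omega)=\frac{J(-\omega)}{J(\omega)}. \tag{3}$$

In thermal equilibrium $p=e^{-2\pi\omega/\Omega}$, and Eq. (3) is the QFDT.

A *resonance set* $\Lambda=\{\omega_j\}$ is a sequence with damping rates $\Gamma_j=-\mathrm{Im}\,\omega_j>0$, invariant under $\omega\to-\bar\omega$, with finitely many points in each disc. Points are repeated according to multiplicity. The set has *finite density* if the number of $|\omega_j|\le r$ is $O(r)$.

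Frequencies are measured in a fixed unit, and $z$ denotes a complex frequency. The letters $K$ and $c$ denote positive constants that may change from line to line but never depend on a frequency or a radius. For a meromorphic function $f$, let $m(r,f)$ be the mean of $\ln^+|f|$ over the circle $|z|=r$, where $\ln^+=\max(\ln,0)$.

We say that *the QRT holds with resonance set* $\Lambda$ if $S$ and $\alpha''$ continue to meromorphic functions, the poles of each are exactly $\Lambda\cup\bar\Lambda$ with multiplicities, and

$$m(r,J)\le Kr\qquad(r\ge1). \tag{4}$$

The requirement on the poles is the form of the QRT reached in Ref. [6]. Equation (4) excludes spectra, such as a Gaussian, whose relaxation is governed by the behavior at infinite frequency rather than by resonances.

This definition has a direct meaning in the time domain. Suppose that, after some delay $\tau_0$,

$$C_{xx}(\tau)=\sum_j c_je^{-i\omega_j\tau},\qquad \alpha_x(\tau)=\sum_j a_je^{-i\omega_j\tau}\qquad(\tau\ge\tau_0), \tag{5}$$

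with distinct $\omega_j$, nonzero amplitudes and absolute convergence. The one-sided transform of $C_{xx}$ is then

$$\int_0^{\tau_0}C_{xx}(\tau)e^{iz\tau}d\tau+ie^{iz\tau_0}\sum_j\frac{c_je^{-i\omega_j\tau_0}}{z-\omega_j}.$$

It is regular on the real axis, and $S$ is the sum of its values at $z$ and $-z$. The function $\alpha''$ is obtained similarly from $\alpha_x$. By the theorem of Keldysh [16, Chap. 5, Sec. 6], a series $f=\sum_jA_j/(z-\omega_j)$ with $\sum_j|A_j/\omega_j|<\infty$ has bounded $m(r,f)$. Thus Eq. (5) implies the QRT.

The converse holds if $\Lambda$ is *regular*, meaning that it has finite density, its points are distinct, and

$$\Gamma_j\ge c|\omega_j|,\qquad \sum_{l\ne j}\ln^+\frac{|\omega_j|}{|\omega_j-\omega_l|}\le K|\omega_j|. \tag{6}$$

This covers, for example, uniformly separated resonances within a bounded distance of finitely many non-horizontal rays.

To prove the converse, put $G(z)=\prod_j(1-z^2/\omega_j^2)$. Both $G$ and, by Eq. (4), $SG$ are entire functions of exponential type. Treating the factors with $|\omega_j|>2|z|$ and $|\omega_j|\le2|z|$ separately gives

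$$\ln|G(z)|\ge-K|z|-\sum_{j,\pm}\ln^+\frac{|z|}{|z\pm\omega_j|}\qquad(|z|\ge1), \tag{7}$$

where only $O(|z|)$ terms are nonzero. Three bounds follow. First, $|S|\le Ke^{K|z|}$ in sectors $|\arg(\pm z)|\le\theta_0$ narrow enough to keep a positive angle from the poles. Second, the same bound holds on some circle with radius in each interval $[r,2r]$, because the average of $\ln^+(\rho/|\rho-|\omega_j||)$ over $r\le\rho\le2r$ is bounded. Third, omitting the vanishing factor and using Eq. (6) shows that the residues of $S$ are at most $Ke^{K|\omega_j|}$.

The integrals of $S(z)e^{-sz}$ along the rays $\arg z=0$ and $\arg z=-\theta_0$ are analytic in the half-planes $\mathrm{Re}\,s>0$ and $\mathrm{Re}(se^{-i\theta_0})>K$, respectively. They agree for large real $s$ by the Cauchy theorem. Hence they agree on the intersection of the half-planes and, by continuity, at $s=i\tau$ when $\tau\sin\theta_0>K$. The negative axis is rotated in the same way. Closing the contour on the circles found above gives the series for $C_{xx}$, whose terms are bounded by $Ke^{(K-c\tau)|\omega_j|}$. The same argument applies to $\alpha''$. For regular sets, therefore, the QRT is equivalent to Eq. (5).

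*The fluctuation-dissipation theorem and the selection rule.* Give each resonance the weight $\gamma_j=\Gamma_j/|\omega_j|^2$, and put

$$L(r,R)=\sum_{r<|\omega_j|\le R}\gamma_j. \tag{8}$$

Our main result is the following.

*Let $\Lambda$ have finite density and let $T>0$. A system in equilibrium at temperature $T$, with an observable that obeys the QRT with resonance set $\Lambda$, exists if and only if $\Lambda$ contains none of the points $-im\Omega/2$, $m=1,2,\dots$, and there is a constant $K$ such that*

$$L(r,R)\ge\frac1\Omega\ln\frac Rr-K\qquad\text{for all }1\le r<R. \tag{9}$$

Up to a bounded term, the right-hand side is the sum (8) for the Matsubara frequencies themselves.

We begin with necessity. At the points $-im\Omega/2$ the Planck factor has a zero or a pole, so $S$ and $\alpha''$ cannot have poles of equal order there.

To obtain Eq. (9) we keep $p$ arbitrary, for later use. Put $w_R(t)=\max(t^{-2}-R^{-2},0)$, and let $z_l$ be the zeros of $J$ in the upper half-plane. If $J$ lacks some of the poles $\bar\omega_j$, we include the missing ones among the $z_l$. The Carleman formula [16, Chap. 1] states that

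$$\sum_l \mathrm{Im}\,z_l\;w_R(|z_l|)-\sum_j\Gamma_jw_R(|\omega_j|)=X(R)+\frac1{2\pi}\int_1^\infty w_R(\omega)\ln[J(\omega)J(-\omega)]\,d\omega+O(1),$$

where $X(R)=(\pi R)^{-1}\int_0^\pi\ln|J(Re^{i\theta})|\sin\theta\,d\theta$. On the real axis,

$$\ln[J(\omega)J(-\omega)]+|\ln p|=2\ln\max[J(\omega),J(-\omega)]=2\ln^+(2S)-\Delta(\omega),$$

which defines a function $\Delta\ge0$. The integral of $\omega^{-2}\ln^+(2S)$ converges. Hence

$$\sum_j\Gamma_jw_R(|\omega_j|)=\frac1{2\pi}\int_1^\infty w_R\,(|\ln p|+\Delta)\,d\omega+\sum_l\mathrm{Im}\,z_l\;w_R(|z_l|)-X(R)+O(1). \tag{10}$$

By Eq. (4), $X(R)\le K$. For every resonance set, whatever its density, this gives

$$\frac1{2\pi}\int_1^\infty w_R\,|\ln p|\,d\omega+\sum_l\mathrm{Im}\,z_l\;w_R(|z_l|)\le L(0,R)+K. \tag{11}$$

In equilibrium the first term is $\Omega^{-1}\ln R+O(1)$.

If $\Lambda$ has finite density, the Jensen formula gives $m(r,1/J)=O(r)$, so $X$ is also bounded below. Now note that

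$$\tfrac13[4w_{2R}(t)-w_R(t)]=t^{-2}\chi(t/R),$$

where $\chi(u)$ equals $1$ for $u\le1$, $(4-u^2)/3$ for $1\le u\le2$, and $0$ for $u\ge2$. Combining Eq. (10) at the radii $R$, $2R$, $r$ and $2r$, we may therefore replace $w_R$ by $t^{-2}[\chi(t/R)-\chi(t/r)]$, with a bounded remainder. The bracket lies between 0 and 1, vanishes outside $(r,2R)$, and equals 1 on $[2r,R]$. We drop the nonnegative terms containing $\Delta$ and $z_l$, and use $L(r,2r)\le K$. After renaming $2r$ as $r$, and noting that $\ln p$ is integrable on $[1,2]$, we find

$$\frac1{2\pi}\int_r^R|\ln p(\omega)|\frac{d\omega}{\omega^2}\le L(r,R)+K\qquad(1\le r<R). \tag{12}$$

In equilibrium this is Eq. (9). The derivation also applies when $S$ grows as a power of $\omega$, as it does for quantum fields.

We turn to sufficiency, again in a form that will serve out of equilibrium. Let $V(\omega)\ge0$ be twice continuously differentiable and vanish for $|\omega|\le1$, with $V'$ and $\omega V''$ bounded. Suppose that

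$$I(R)-I(r)\le L(r,R)+K\quad(1\le r<R),\qquad I(r)=\frac1{2\pi}\int_{-r}^{r}V(\omega)\frac{d\omega}{\omega^2}. \tag{13}$$

In steps (i)–(iii) we construct a meromorphic function $F$ with $m(r,F)=O(r)$ and poles contained in $\Lambda\cup\bar\Lambda$, such that on the real axis, for some $q$,

$$c\,(2+|\omega|)^{-q}\le e^{V(\omega)}F(\omega)\le K(2+|\omega|)^{-4}. \tag{14}$$

(i) We first thin out the resonances. Discard those with $\Gamma_j<1$, whose total weight is at most $\sum_j|\omega_j|^{-2}<\infty$. Go through the others in order of increasing modulus, and keep $\omega_j$ if the weight already kept does not exceed $I(|\omega_j|)$. Let $\Lambda'$ be the set kept, and $L'$ its sum (8).

Since $\gamma_j\le1$ and $I$ is nondecreasing, $L'(0,r)\le I(r)+1$. Let $\rho\le r$ be the modulus of the last resonance rejected up to radius $r$, with $\rho=1$ if there is none. Then $L'(0,\rho)\ge I(\rho)$, and Eq. (13) gives $L'(\rho,r)\ge I(r)-I(\rho)-K$. Thus

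$$L'(0,r)=I(r)+O(1). \tag{15}$$

(ii) Next we build a function with an increasing phase. For $\mathrm{Im}\,z>0$ and a constant $A>0$, put

$$\Theta(z)=\exp\Big\{iAz+\frac1{\pi i}\int_{-\infty}^\infty V(t)\Big[\frac1{t-z}-\frac1t-\frac z{t^2}\Big]dt\Big\}\prod_{\Lambda'}b_j(z)e^{-2i\gamma_jz},\qquad b_j=\frac{1-z/\bar\omega_j}{1-z/\omega_j}. \tag{16}$$

Here $b_j'/b_j=2i\Gamma_j/[(z-\omega_j)(z-\bar\omega_j)]$, which equals $2i\gamma_j$ at $z=0$. For $s\ge1$ and $|z|\le s$ we separate the frequencies below and above $2s$:

$$\Theta(z)=\exp\Big\{iAz+\frac1{\pi i}\int_{-2s}^{2s}V(t)\Big[\frac1{t-z}-\frac1t\Big]dt+\epsilon_s(z)\Big\}\prod_{\Lambda',\,|\omega_j|\le2s}b_j(z). \tag{17}$$

The remainder satisfies $\epsilon_s(0)=0$ and

$$\epsilon_s'=2i[I(2s)-L'(0,2s)]+\frac1{\pi i}\int_{|t|>2s}V(t)\Big[\frac1{(t-z)^2}-\frac1{t^2}\Big]dt+\sum_{\Lambda',\,|\omega_j|>2s}\Big[\frac{b_j'}{b_j}-2i\gamma_j\Big].$$

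The first term is bounded by Eq. (15). The integrand is $O(s/t^2)$ and the summand is $O(s/|\omega_j|^2)$. Hence the product in Eq. (16) converges, and $|\epsilon_s'|\le K$ uniformly in $s$. The function $\Theta$ has the zeros $\bar\Lambda'$ and is continuous up to the real axis, where $|\Theta|=e^V$.

Equation (17) controls the size of $\Theta$. The integral term has a nonnegative real part, since that part is a Poisson integral of $V$. On $|z|=s$ we have $\ln|1/b_j|\le\ln(3s/|z-\bar\omega_j|)$, and the right-hand side is nonnegative with mean at most $\ln3$ over the circle. Therefore

$$\int_0^\pi\ln^+|1/\Theta(se^{i\theta})|\,d\theta\le Ks. \tag{18}$$

Equation (17) also controls the phase $\varphi=\arg\Theta$ on the real axis. Take $s=1+|\omega|$. The derivative of the principal value integral is

$$\mathrm{P}\!\int_{-2s}^{2s}\frac{V'(t)}{t-\omega}dt-\Big[\frac{V(t)}{t-\omega}\Big]_{t=-2s}^{t=2s}.$$

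This is bounded, as is seen by using $|V''|\le K/s$ for $|t-\omega|<s/4$ and $|V'|\le K$ elsewhere. It follows that

$$\varphi'(\omega)=A+\sum_{\Lambda',\,|\omega_j|\le2s}\frac{2\Gamma_j}{|\omega-\omega_j|^2}+O(1),$$

with a remainder independent of $A$. Each term of the sum lies between 0 and 2. We can thus fix $A$ so large that

$$1\le\varphi'(\omega)\le K(1+|\omega|). \tag{19}$$

(iii) We now remove the phase. Let $h$ be $\varphi$ reduced modulo $2\pi$ to the interval $[-\pi,\pi)$. It increases except at a discrete sequence of points $x_l$, where it jumps by $-2\pi$. Put

$$U(z)=\exp\Big\{\frac1\pi\int_{-\infty}^\infty h(t)\Big[\frac1{t-z}-\frac t{1+t^2}\Big]dt\Big\},\qquad f=U/\Theta. \tag{20}$$

Between the jumps $h$ is locally Lipschitz, so $U$ is continuous up to the real axis with argument $h$. Each jump contributes a factor $(z-x_l)^2$ times a continuous nonvanishing function. Hence $f$ is continuous and nonnegative on the real axis. By Schwarz reflection it is meromorphic in the whole plane, with poles $\Lambda'\cup\bar\Lambda'$ and double zeros at the $x_l$.

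Since $|h|\le\pi$, we have $\ln|U|\le K[\ln(2+|z|)+\ln^+(1/\mathrm{Im}\,z)]$. Together with Eq. (18), this gives $m(r,f)=O(r)$.

For real $\omega$ take $\delta=c/(2+|\omega|)$, with $c$ so small that $\varphi$ changes by less than $\pi$ on $[\omega-\delta,\omega+\delta]$. Then

$$\ln(e^Vf)=\ln|U(\omega)|=\frac1\pi\int_0^\delta[h(\omega+u)-h(\omega-u)]\frac{du}u+O(\ln(2+|\omega|)). \tag{21}$$

All jumps are downward, so by Eq. (19) the integral is bounded above by a constant. It is nonnegative if the interval contains no jump.

Repeat the construction with $-\Theta$ in place of $\Theta$, and call the result $\tilde f$. The jumps now occur at phases shifted by $\pi$, so each of the above intervals is free of jumps for at least one of the two functions. Consequently $e^Vf$ and $e^V\tilde f$ are bounded above by a power of $2+|\omega|$, and the larger of them is bounded below by an inverse power. By Eq. (19), each function has infinitely many double real zeros. Let $P$ and $\tilde P$ be real polynomials with simple roots at sufficiently many of the zeros of $f$ and $\tilde f$, respectively. Then $F=f/P^2+\tilde f/\tilde P^2$ has all the required properties.

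In equilibrium we take $V=\pi|\omega|/\Omega$ for $|\omega|\ge2$, so that Eq. (13) reduces to Eq. (9). The function

$$J_0(\omega)=e^{\pi\omega/\Omega}[F(\omega)+F(-\omega)]$$

is positive and integrable, obeys Eq. (4), and has $p=e^{-2\pi\omega/\Omega}$ exactly. Its poles are contained in $\Lambda\cup\bar\Lambda$.

(iv) Some resonances may still be missing, and we restore them. Let $S_0$ be the even part of $J_0$, and let $\lambda_1,\lambda_2,\dots$ be the distinct points of $\Lambda$ with nonnegative real part. Choose integers $\mu_l\ge0$ such that $S_0/(z-\lambda_l)^{\mu_l}$ has a pole of the prescribed multiplicity at $\lambda_l$. Put

$$M=\prod_lu_l^{\mu_l},\qquad u_l=\frac{(z^2-\eta_l^2)(z^2-\bar\eta_l^2)}{(z^2-\lambda_l^2)(z^2-\bar\lambda_l^2)},$$

where $\eta_l\notin\Lambda$ is close to $\lambda_l$. If $\lambda_l$ is imaginary, we take $\eta_l$ imaginary and $u_l=(z^2-\eta_l^2)/(z^2-\lambda_l^2)$.

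As $\eta_l\to\lambda_l$, the function $u_l$ tends to 1 uniformly outside fixed small discs about its poles. We take these discs of radius at most 1, meeting neither the real axis nor other points of $\Lambda\cup\bar\Lambda$. Moreover $m(r,u_l)\to0$ uniformly for $r\ge1$, because $\ln^+|(z-\eta)/(z-\lambda)|\le2|\eta-\lambda|^{1/2}|z-\lambda|^{-1/2}$. We choose $\eta_l$ so that both $|u_l^{\mu_l}-1|$ outside the discs and $m(r,u_l^{\mu_l})$ are below $2^{-l-2}$.

Then $M$ is an even meromorphic function, with $1/2\le M\le2$ on the real axis and $m(r,M)\le1$. The spectrum $J=MJ_0$ has the same $p$ as $J_0$, and its even part $S$ has exactly the poles $\Lambda\cup\bar\Lambda$. Since $g$ is finite and nonzero at these points, $\alpha''=S/g$ has the same poles.

(v) Finally, every positive integrable $J$ belongs to a physical system, as noted for equilibrium in Ref. [8]. Take free fermion modes $\hat a_\omega$ with energies $\hbar\omega>0$, in the quasi-free stationary state with occupations $N_\omega=p/(1+p)$. Add one half-filled fermion mode $\hat d$ of zero energy. The bounded Hermitian observable

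$$\hat x=i(\hat d+\hat d^\dagger)\int_0^\infty[S(\omega)/\pi]^{1/2}(\hat a_\omega+\hat a_\omega^\dagger)\,d\omega \tag{22}$$

has the correlation function $\int_0^\infty(S/\pi)[(1-N_\omega)e^{-i\omega\tau}+N_\omega e^{i\omega\tau}]d\omega$, whose spectrum is $J$. For $p=e^{-2\pi\omega/\Omega}$ the occupations are the Fermi distribution, so the state is thermal. This completes the proof.

Step (iv) does not use finite density. In the sufficiency statement it is thus enough that $\Lambda$ avoid the points $-im\Omega/2$ and contain a subset of finite density satisfying Eq. (9).

The criterion assigns a threshold temperature to every set of finite density:

$$kT_0=\frac\hbar{2\pi D},\qquad D=\sup_{a>1}\ \inf_{r\ge1}\frac{L(r,ar)}{\ln a}. \tag{23}$$

Indeed, Eq. (9) implies $D\ge1/\Omega$ on letting $a\to\infty$. Conversely, if $D>1/\Omega$, then $L(r,ar)\ge\Omega^{-1}\ln a$ for some $a$ and all $r\ge1$, and summing over successive intervals gives Eq. (9). Thus the QRT is impossible for $T<T_0$. It is realized for every $T>T_0$, apart from the countably many temperatures at which a resonance coincides with a point $-im\Omega/2$.

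If the number of resonances up to $r$ is $o(r)$, or if the density is finite and $\Gamma_j/|\omega_j|\to0$, then $D=0$. The QRT then fails at every temperature.

For resonances on finitely many lines, $\omega=d_ln+O(1)$ with $n=1,2,\dots$ and $\mathrm{Im}\,d_l<0$, Eq. (9) becomes

$$\frac\hbar{kT}\le2\pi\sum_l\big|\mathrm{Im}(1/d_l)\big|. \tag{24}$$

For two mirror lines with spacing $d$, at an angle $\theta$ to the real axis, the right-hand side is $4\pi\sin\theta/d$. The relation found in Ref. [9] is precisely the case of equality, so those spectra lie at their threshold temperature. Conversely, when equality holds in Eq. (24), Eq. (11) forces $\sum_l|\mathrm{Im}(1/z_l)|<\infty$. A weak form of the absence of zeros assumed in Refs. [9,10] is therefore a consequence of being at threshold.

Equation (11) also measures the failure of the QRT. Suppose only that $\alpha''$ is meromorphic, with poles in $\Lambda\cup\bar\Lambda$ and $m(r,\alpha'')=O(r)$. Let $\mathcal M$ be the set of $m\ge1$ with $\alpha''(im\Omega)=0$. Then $J=2\hbar\alpha''/(1-p)$ obeys Eq. (4), and its only additional poles are $\pm im\Omega$ with $m\notin\mathcal M$. Applying Eq. (11) to the enlarged set gives

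$$\sum_{m\in\mathcal M,\ m\Omega\le R}\frac1{m\Omega}\le L(0,R)+K. \tag{25}$$

If $\sum_j\gamma_j<\infty$, the cancelled Matsubara poles therefore form a set of density zero.

*Generalization to stationary states.* Out of equilibrium we define an effective temperature by $p=\exp[-\hbar\omega/kT_{\rm eff}(\omega)]$. Equation (12) was derived for arbitrary $p$. Hence, in any stationary state in which the QRT holds with a set of finite density,

$$\frac\hbar{2\pi k}\int_r^R\frac{d\omega}{\omega\,|T_{\rm eff}(\omega)|}\le L(r,R)+K\qquad(1\le r<R). \tag{26}$$

For smooth profiles this is the only restriction at high frequency, in the following sense.

*Let $\Lambda$ have finite density. Let $B(\omega)\ge0$ be twice continuously differentiable for $\omega\ge1$, with $B'$ and $\omega B''$ bounded. A stationary state and an observable that obey the QRT with resonance set $\Lambda$, and have $\ln p(\omega)=-B(\omega)+O(\ln\omega)$ as $\omega\to\infty$, exist if and only if there is a constant $K$ such that*

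$$\frac1{2\pi}\int_r^RB(\omega)\frac{d\omega}{\omega^2}\le L(r,R)+K\qquad\text{for all }1\le r<R. \tag{27}$$

Necessity follows from Eq. (12), since $\omega^{-2}\ln\omega$ is integrable at infinity.

For sufficiency, take $V(\omega)=B(-\omega)$ for $\omega\le-2$ and $V=0$ for $\omega\ge-1$, joined smoothly. Then Eq. (13) holds. With the resulting $F$ and a real parameter $a$, put

$$J_0(\omega)=[(\omega-a)^2+1]F(\omega).$$

By Eq. (14), this function is positive and integrable and has the required $p$. At each point $\lambda\in\Lambda$, the ratio $[(\lambda+a)^2+1]/[(\lambda-a)^2+1]$ is a nonconstant rational function of $a$. For all but countably many $a$, therefore, $p(\lambda)\ne\pm1$ throughout $\Lambda$, so that $g$ is finite and nonzero there. Steps (iv) and (v) then apply without change.

In particular, if $\sum_j\gamma_j<\infty$, as for any finite number of modes, the effective temperature cannot stay bounded at high frequency. For such a set of finite density, the profile $T_{\rm eff}\propto(\ln\omega)^\kappa$ with $\kappa\ge0$ is possible, to the stated accuracy, exactly when $\kappa>1$. In a ground state $J$ vanishes on a half-line and no resonance set is admissible. This is the familiar obstruction to exponential decay found by Khalfin [17], of which Eq. (26) is a counterpart at nonzero temperature.

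*In conclusion,* the cancellation of the Matsubara poles proposed in Ref. [6] does not follow from the QFDT. For resonance sets of finite density, it is possible exactly when the set avoids the points $-im\Omega/2$ and satisfies Eq. (9). The same condition, with $|\ln p|$ in place of $\hbar\omega/kT$, governs stationary states. For regular sets these criteria decide whether the correlation and response functions can be convergent sums over the same damped modes. For sets of infinite density, the necessary condition (11) and the sufficient condition stated after Eq. (22) need not coincide. Spectra with branch cuts lie outside this formulation of the QRT.
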